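\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Sp{\mathbb{S}}
\def\g{\mathfrak{g}}
\def\t{\mathfrak{t}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Hermitian matrices with bounded eigenvalue multiplicities]
{Homotopy groups of spaces of Hermitian matrices with bounded
eigenvalue multiplicities}
\author{Claude}
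\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the space of Hermitian $n\times n$ matrices with no
eigenvalue of multiplicity $k$ or more, where $3\le k\le n$. We prove
that $X$ and its loop space have torsion--free homology, and we
compute both in terms of inversions and descents of permutations. This
gives the rank of every homotopy group of $X$. After inverting an
explicit finite set of primes, we express every homotopy group of $X$
as a direct sum of homotopy groups of spheres. The same results hold
when the bound is imposed only on a range of consecutive eigenvalues.
The main step is a degeneration of the cohomology ring of $X$ to a
Koszul algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1(A)\ge\dots\ge\lambda_n(A)$ be the eigenvalues of a
Hermitian $n\times n$ matrix $A$. Fix integers $k\ge 3$ and
$1\le a<b\le n$ with $b-a\ge k-1$, and put
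\[
X=\{A ~|~ \text{no $k$ of the numbers }
\lambda_a(A),\dots,\lambda_b(A)\text{ are equal}\}.
\]
For $a=1$ and $b=n$ this is the space of matrices all of whose
eigenvalues have multiplicity less than $k$. For $b=a+k-1$ a single
$k$--fold degeneracy is excluded. The problem addressed here is to
determine the homotopy groups of $X$. These groups classify the
families of Hermitian operators over spheres that avoid $k$--fold
crossings, and they contain the obstructions to removing such
crossings from a general family. The matrices with simple spectrum,
which correspond to $k=2$, retract onto a flag manifold. For $k\ge 3$
the eigenspaces no longer form vector bundles, and the answer is of a
different nature.

\medskip

The answer is encoded in one polynomial. For a permutation
$w\in\Sigma_n$ let $\ell(w)$ be its number of inversions and let
$D(w)=\{i ~|~ w(i)>w(i+1)\}$ be its descent set. A \textsl{run} of a
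finite set of integers is a maximal subset of consecutive integers. We
call a set $J$ \textsl{admissible} if $J\subset\{a,\dots,b-1\}$ and the
sizes $l_1,\dots,l_s$ of its runs are all congruent to $0$ or $-1$
modulo $k$. Its \textsl{weight} is then
$m(J)=\sum_i\lceil l_i/k\rceil$. A permutation is admissible if its
descent set is, and we write $m(w)=m(D(w))$. Define
\[
P(q,z)=\sum_{w\in\Sigma_n\text{ admissible}}q^{\ell(w)}z^{m(w)}.
\]

\begin{theorem}\label{homotopy intro}
The ranks $r_i=\dim_{\Q}\pi_{i+1}(X)\otimes\Q$ are determined by
\[
\frac{\prod_{i\text{ even}}(1-t^i)^{r_i}}
{\prod_{i\text{ odd}}(1+t^i)^{r_i}}=P(t^2,-t^{k-3}).
\]
Let $R\subset\Q$ be the ring obtained from $\Z$ by inverting $2$ and
the primes $p\le 1+(n^2-k^2)/2$. Then there is a map from a weak
product
\[
\prod_{i\text{ odd}}(\Sp^{i})^{r_i}\times
\prod_{i\text{ even}}(\Omega\Sp^{i+1})^{r_i}\longrightarrow\Omega X
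\]
that induces an isomorphism on $\pi_*\otimes R$.
\end{theorem}

This is deduced from the following calculation, in which no prime is
inverted.

\begin{theorem}\label{homology intro}
The groups $H_*(X;\Z)$ and $H_*(\Omega X;\Z)$ are torsion--free, with
Poincar\'e series
\[
P(t^2,t^{k-2})\qquad\text{and}\qquad\frac{1}{P(t^2,-t^{k-3})}
\]
respectively. The Pontryagin ring $H_*(\Omega X;\Z)$ is generated in
degrees at most $n^2-3$. The ring $H^*(X;\Q)$ has a grading by weight
for which it is a Koszul algebra.
\end{theorem}

The product in $H^*(X;\Q)$ is described by Schubert calculus (Theorem
\ref{products}). For $n=k$ the space $X$ is homotopy equivalent to
$\Sp^{k^2-2}$, and this is the only case in which its rational
homotopy is finite dimensional.

\begin{corollary}\label{growth intro}
If $n>k$, then $\pi_i(X)$ is infinite for infinitely many $i$.
\end{corollary}

When all the eigenvalues are constrained, the polynomials for
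different $n$ fit into one series. Write
$[n]!=\prod_{i=1}^n(1-q^i)/(1-q)$ and
$\epsilon_j=q^{j(j-1)/2}u^j/[j]!$.

\begin{corollary}\label{series intro}
Let $P_n$ be the polynomial $P$ for $a=1$ and $b=n$, with $P_n=1$ for
$n<k$. Then
\[
\sum_{n\ge 0}P_n(q,z)\frac{u^n}{[n]!}=
\Big(\sum_{j\ge 0}(-1)^j\epsilon_j
-z\sum_{j\ge k}(-1)^{j-k}\epsilon_j\Big)^{-1}.
\]
\end{corollary}

\medskip

The proofs use the conjugation action of $U(n)$ on $X$, whose orbits
are partial flag manifolds. The Schubert basis is compatible with the
cohomology rings of all these orbits at once, and this reduces
$H^*(X)$ to the cohomology of pairs of subsets of a Weyl chamber. We
then replace each Schubert class by its leading monomial. The
resulting algebra has a quadratic Gr\"obner basis, which bounds the
Betti numbers of $\Omega X$ from above over every field. A second
grading shows that the bound is attained in characteristic zero. It is
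therefore attained in every characteristic.

\medskip

Von Neumann and Wigner \cite{NW} showed that a $k$--fold eigenvalue
occurs in codimension $k^2-1$. The matrices with simple spectrum and
their complement were studied by Arnold \cite{Arnold}, Shapiro and
Vainshtein \cite{SV} and Vassiliev \cite{Vassiliev}. Agrachev
\cite{Agrachev} studied the homology of the filtration by the
multiplicity of the lowest eigenvalue. The closest earlier work we
know is the recent preprint \cite{Multifold}, motivated by band
theory, which finds the homology and the lowest non--trivial homotopy
group for a single degeneracy ($b=a+k-1$). To our knowledge the
determination of the higher homotopy groups has remained open, even
rationally. For $a=1$ and $b=n$ the diagonal matrices in $X$ form the
$k$--equal manifold of Bj\"orner and Welker \cite{BW}. An analogous
formula for loop spaces of Davis--Januszkiewicz spaces of flag
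complexes is due to Panov and Ray \cite{PR}. We do not determine the
torsion in $\pi_*(X)$ at the primes inverted in $R$, and we do not
treat real symmetric matrices.

\medskip

Section \ref{section invariant} describes the cohomology of a class of
invariant open sets in any compact Lie algebra. Section
\ref{section intervals} computes the contribution of the Weyl chamber
for the space $X$. The Koszul property is proved in Section
\ref{section ring}, and Theorem \ref{homology intro} is completed in
Section \ref{section loops}. Theorem \ref{homotopy intro} and the two
corollaries are derived in Section \ref{section applications}. The
Appendix collects the facts we need on Koszul algebras and loop
spaces.

\section{Invariant open sets in a compact Lie algebra}
\label{section invariant}

In this section $G$ is any compact connected Lie group, with Lie
algebra $\g$, maximal torus $T$ and Weyl group $W$. Let $S$ be a set
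of simple roots, identified with the simple reflections, and let
$\t_+\subset\t$ be the closed Weyl chamber. For $y\in\t_+$ and
$s\in S$ let $y_s\ge 0$ be the value of the root $s$ at $y$, and put
$I(y)=\{s ~|~ y_s=0\}$. Every adjoint orbit meets $\t_+$ in exactly
one point $y$. The isotropy group of $y$ is the connected subgroup
$L_I\supset T$ whose Weyl group $W_I$ is generated by $I=I(y)$.

\begin{definition}
Let $K$ be a simplicial complex on $S$; that is, a non--empty family
of subsets of $S$ closed under taking subsets. Define
\[
Y=\{y\in\t_+ ~|~ I(y)\in K\},\qquad
\g_K=\mathrm{Ad}(G)Y,\qquad \t_K=\g_K\cap\t.
\]
For $J\subset S$ let $Y^J=\{y\in Y ~|~ I(y)\cap J\ne\emptyset\}$.
\end{definition}

\begin{example}\label{main example}
Take $G=U(n)$, identify $\g$ with the Hermitian matrices, and let
$S=\{1,\dots,n-1\}$ with $y_s=\lambda_s-\lambda_{s+1}$. A
\textsl{window} is a set of $k-1$ consecutive integers in
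$\{a,\dots,b-1\}$. If $K$ consists of the subsets of $S$ that contain
no window, then $\g_K=X$.
\end{example}

Let $\Lambda_J$ be the exterior algebra over $\Z$ on generators $v_s$
of degree one, $s\in J$, modulo the monomials whose set of indices is
not in $K$. We regard it as a cochain complex, with differential given
by left multiplication by $\sum_{s\in J}v_s$. For disjoint $J$ and
$J'$ the product $\Lambda_J\otimes\Lambda_{J'}\to\Lambda_{J\cup J'}$
is a map of complexes. The next lemma is familiar from the theory of
moment--angle complexes \cite{BP}.

\begin{lemma}\label{cubes}
There are isomorphisms $H^*(Y,Y^J;\Z)\cong H^*(\Lambda_J)$. For
disjoint $J$ and $J'$ they carry the cup product
$H^*(Y,Y^J)\otimes H^*(Y,Y^{J'})\to H^*(Y,Y^{J\cup J'})$ to the
product above, up to sign.
\end{lemma}
\Proof The chamber is the product of the center of $\g$ with
$[0,\infty)^S$. Inside the second factor consider the cubical complex
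\[
Q=\{y\in[0,1]^S ~|~ \{s ~|~ y_s<1\}\in K\}\subset Y.
\]
The function $\rho(y)=\min_{N\notin K}\max_{s\in N}y_s$ is continuous
and positive on $Y$ and equals $1$ on $Q$ (take $\rho=1$ if $S\in K$).
The formula $y_s\mapsto\min(1,y_s/\rho(y))$ retracts $Y$ onto $Q$, and
the linear homotopy from the identity to this retraction preserves
$I(y)$. So we may replace $(Y,Y^J)$ with $(Q,Q^J)$, where
$Q^J=Q\cap Y^J$.

Let $Q_J\subset[0,1]^J$ be the projection of $Q$, and let
$\partial Q_J$ consist of its points with a zero coordinate. The
projection $(Q,Q^J)\to(Q_J,\partial Q_J)$ is a homotopy equivalence,
as one sees by moving the other coordinates linearly to $1$. The cells
of $Q_J$ outside $\partial Q_J$ are $(0,1)^I\times\{1\}^{J\setminus I}$
with $I\subset J$ and $I\in K$. Hence the relative cellular cochain
complex is $\Lambda_J$. For disjoint $J$ and $J'$ the cup product is
the restriction of the cross product to the subcomplex
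$Q_{J\cup J'}\subset Q_J\times Q_{J'}$, which gives the last
assertion. \qed

\medskip

For $w\in W$ let $\ell(w)$ be its length and let
$D(w)=\{s\in S ~|~ \ell(ws)<\ell(w)\}$. The Schubert cells $C_w$, of
dimension $2\ell(w)$, give a CW structure on $G/T$. Under the
projection $G/T\to G/L_I$ the cells with $D(w)\cap I=\emptyset$ map
homeomorphically onto the cells of $G/L_I$, and every other cell maps
onto a cell of lower dimension. Let $\sigma_w$ be the cohomology class
dual to $C_w$. With any coefficients it follows that
\begin{equation}\label{compatible}
H^*(G/L_I)\subset H^*(G/T)\ \text{ has the basis }\
\{\sigma_w ~|~ D(w)\cap I=\emptyset\}.
\end{equation}
Write $\sigma_u\sigma_v=\sum_wN_{uv}^w\sigma_w$. Since $H^*(G/L_I)$ is
a subring,
\begin{equation}\label{descents}
N_{uv}^w\ne 0\quad\text{implies}\quad D(w)\subset D(u)\cup D(v).
\end{equation}

\begin{definition}
Let $\F$ be $\Z$ or a field. The bigraded ring $E(\F)$ is
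\[
E(\F)=\bigoplus_{w\in W}H^*(Y,Y^{D(w)};\F)\,\sigma_w,\qquad
(\xi\sigma_u)(\eta\sigma_v)=\sum_wN_{uv}^w\,(\xi\cup\eta)_w\,\sigma_w.
\]
Here $(\xi\cup\eta)_w$ is the image of
$\xi\cup\eta\in H^*(Y,Y^{D(u)\cup D(v)})$ in $H^*(Y,Y^{D(w)})$, which
makes sense by (\ref{descents}). The bidegree of $\xi\sigma_w$ is
$(\deg\xi,2\ell(w))$.
\end{definition}

Part (1) of the next theorem is the analogue of a formula of Davis for
reflection groups \cite{Davis}. In part (2) we use a technique of Adem
and G\'omez \cite{AG}, who split the corresponding coefficient system
in equivariant $K$--theory by means of compatible bases and obtain a
collapse by comparing ranks. The covering used in part (3) is taken
from Baird \cite{Baird}.

\begin{theorem}\label{products}
\begin{enumerate}
\item There is an additive isomorphism $H^*(\g_K;\F)\cong E(\F)$.
\item If $\F$ is a field, then $H^*(\g_K;\F)$ has a decreasing
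multiplicative filtration with associated graded ring $E(\F)$. The
filtration degree is the first degree in $E(\F)$.
\item If $\F$ is a field of characteristic zero, there are ring
isomorphisms
\[
H^*(\g_K;\F)\cong\big(H^*(\t_K;\F)\otimes H^*(G/T;\F)\big)^W
\cong E(\F),
\]
and the second one preserves bidegrees.
\end{enumerate}
\end{theorem}
\Proof The map $\varphi:G/T\times Y\to\g_K$ given by
$(gT,y)\mapsto\mathrm{Ad}(g)y$ is proper and surjective. Over $y$ it
is the projection $G/T\to G/L_{I(y)}$. The homotopy in Lemma
\ref{cubes} preserves $I(y)$, so it induces a deformation retraction
of $\g_K$ onto $Z=\varphi(G/T\times Q)$.

The set $I(y)$ has a constant value $I(\tau)$ on each open cell $\tau$
of $Q$. If $D(w)\cap I(\tau)=\emptyset$, then $\varphi$ is injective
on $C_w\times\tau$, and these images partition $Z$. Every other
product cell maps onto one of these images of lower dimension. Thus
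they are the cells of a CW structure on $Z$ for which $\varphi$ is
cellular. On cellular chains $\varphi$ is surjective, and its kernel
is spanned by the cells $C_w\times\tau$ with $\tau\subset Q^{D(w)}$.
The cellular differential of $G/T$ is zero. So the chain complex of
$Z$ is the direct sum of the complexes $C_*(Q,Q^{D(w)})$ shifted by
$2\ell(w)$. This proves (1).

\medskip

Consider next the Leray spectral sequence of the proper map
$\pi:\g_K\to Y$, which is multiplicative \cite[Chapter IV]{Bredon}.
Its $E_2$--term is $H^*(Y;\H)$, where $\H=R^*\pi_*\F$ has stalk
$H^*(G/L_{I(y)};\F)$ at $y$. The map $\varphi$ embeds $\H$, as a sheaf
of rings, in the constant sheaf $H^*(G/T;\F)$. By (\ref{compatible})
its image is $\bigoplus_w\F_{D(w)}\sigma_w$, where $\F_J$ is the
constant sheaf on $Y\setminus Y^J$ extended by zero. Since
$H^*(Y;\F_J)=H^*(Y,Y^J;\F)$ and
$\F_J\otimes\F_{J'}=\F_{J\cup J'}$, the $E_2$--term is the ring
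$E(\F)$. By (1) it has the same finite dimension as the abutment. All
the differentials therefore vanish, and (2) follows.

\medskip

Suppose finally that $\F$ has characteristic zero. The proper
surjection $G/T\times_W\t_K\to\g_K$ has fibers $L_I/N_{L_I}(T)$, which
are $\F$--acyclic \cite{Borel}. The Vietoris--Begle theorem gives the
first isomorphism in (3). Let $\psi:\t_K\to Y$ be the quotient by $W$,
and let $H$ be the constant sheaf $H^*(G/T;\F)$ on $\t_K$.
Restriction to $Y\subset\t_K$ embeds $(\psi_*H)^W$ in the constant
sheaf on $Y$, with stalk $H^*(G/T;\F)^{W_I}=H^*(G/L_I;\F)$ at a point
with $I(y)=I$. Hence $(\psi_*H)^W=\H$ as sheaves of rings. Both
$\psi_*$ and the passage to $W$--invariants are exact, so taking
cohomology gives the second isomorphism. \qed

\medskip

The second grading also exists on cochains. We write $\A(M)$ for the
de Rham algebra of a manifold $M$.

\begin{proposition}\label{model}
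The algebra $\A(\g_K)$ is connected by quasi--isomorphisms of
augmented differential algebras to a bigraded algebra $M$ whose
differential has bidegree $(1,0)$ and whose cohomology is the bigraded
ring $E(\R)$.
\end{proposition}
\Proof Let $f_1,\dots,f_r$ be basic invariants of $W$ in $\R[\t]$, and
let $C$ be the Koszul complex
$\R[\t]\otimes\bigwedge(\theta_1,\dots,\theta_r)$ with
$d\theta_i=f_i$. Linear forms have degree two, and $W$ fixes the
$\theta_i$. The curvature of the invariant connection on $G\to G/T$
gives a $W$--equivariant map $\R[\t]\to\A(G/T)$. The image of $f_i$ is
exact, and by averaging it has a $W$--invariant primitive. We obtain
$W$--equivariant maps
\[
\A(G/T)\longleftarrow C\longrightarrow H^*(G/T;\R).
\]
They are quasi--isomorphisms, because the $f_i$ form a regular
sequence with quotient $H^*(G/T;\R)$ \cite{Borel}. Put
$M=(\A(\t_K)\otimes H^*(G/T;\R))^W$. By Theorem \ref{products}(3) its
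cohomology is $E(\R)$, and the maps
\[
\A(\g_K)\longrightarrow\A(\t_K\times G/T)^W\longleftarrow
(\A(\t_K)\otimes C)^W\longrightarrow M
\]
are quasi--isomorphisms. Evaluation at a point of $\t_K\times G/T$
provides compatible augmentations. \qed

\section{Admissible sets}\label{section intervals}

From now on $G$ and $K$ are as in Example \ref{main example}. A
\textsl{block} is a set of $k-1$ or $k$ consecutive integers in
$\{a,\dots,b-1\}$; we call it short or long accordingly. The blocks
are the admissible sets of weight one. An admissible set $J$ can be
partitioned into $m(J)$ blocks and not into fewer. In such a partition
a run of size $mk$ is divided into $m$ long blocks. A run of size
$mk-1$ is divided into one short block and $m-1$ long ones, in any
order.

The additive part of the next lemma amounts to the known Betti numbers
of path ideals (see \cite{AF}). We also need the products.

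\begin{lemma}\label{intervals}
The group $H^*(Y,Y^J;\Z)$ is zero unless $J$ is admissible. If $J$ is
admissible, it is infinite cyclic on a class $e_J$ of degree
$(k-2)m(J)$. If $J$ and $J'$ are disjoint, the sets $J$, $J'$ and
$J\cup J'$ are admissible, and $m(J\cup J')=m(J)+m(J')$, then
$e_J\cup e_{J'}=\pm e_{J\cup J'}$.
\end{lemma}
\Proof We use Lemma \ref{cubes}. If some $s\in J$ lies in no window
contained in $J$, then $\Lambda_J$ has the contractible tensor factor
$\Lambda_{\{s\}}$ and is acyclic. So we may assume that
$J\subset\{a,\dots,b-1\}$. Every window in $J$ lies in one run, and
therefore $\Lambda_J$ is the tensor product of the complexes of its
runs.

Consider one run and renumber it as $[1,l]=\{1,\dots,l\}$. If
$1\le l\le k-2$ its complex is acyclic. Suppose that $l\ge k-1$ and
put $\mu=v_2\cdots v_{k-1}$. Then $v_1\mu=0$, and $v_k\mu=0$ if
$l\ge k$. Multiplication by $\mu$ is thus, up to sign, an injective
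map of complexes
\[
\Lambda_{[k+1,l]}\longrightarrow\Lambda_{[1,l]}
\]
of degree $k-2$, where $\Lambda_{\emptyset}=\Z$. Its image is spanned
by the non--zero monomials divisible by $\mu$. The only window of the
run that contains $1$ is $[1,k-1]$. Hence the cokernel has the tensor
factor $\Lambda_{\{1\}}$, and the map is a quasi--isomorphism.
Induction on $l$ gives the assertions about groups. It also shows that
the generator for an admissible run is the product of the generators
for its blocks, provided the short block, if there is one, is placed
last.

The position of the short block does not matter. Indeed, for a long
block the generator is the monomial that omits both endpoints. For a
short block it is the monomial that omits the first point, or by
symmetry the one that omits the last. So for both partitions of
$[1,2k-1]$ into two blocks, the product of the generators is
represented by
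\[
\pm\, v_2\cdots v_{k-1}\,v_{k+1}\cdots v_{2k-2}.
\]
It follows that $e_J=\pm e_{B_1}\cdots e_{B_m}$ for every partition of
an admissible set $J$ into $m=m(J)$ blocks $B_i$. Applying this to
$J$, $J'$ and $J\cup J'$ proves the last assertion. \qed

\begin{corollary}\label{homology of X}
The ring $E(\F)$ has the basis $e_{D(w)}\sigma_w$, with $w$
admissible, in bidegrees $((k-2)m(w),2\ell(w))$. The homology of $X$
is torsion--free, with Poincar\'e polynomial $P(t^2,t^{k-2})$.
\end{corollary}

This follows from Lemma \ref{intervals} and Theorem \ref{products}(1).
Since $k\ge 3$, the weight $m$ defines a grading of the ring $E(\F)$.

\section{The cohomology ring}\label{section ring}

In this section $\F$ is a field. A \textsl{code} is a sequence of
integers $c=(c_1,\dots,c_n)$ with $0\le c_i\le n-i$. Permutations
correspond bijectively to codes by the rule
$c_i(w)=\#\{j>i ~|~ w(j)<w(i)\}$, and
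\[
\ell(w)=\sum_ic_i(w),\qquad D(w)=\{i ~|~ c_i(w)>c_{i+1}(w)\}.
\]
We identify a permutation with its code. As $c_n=0$, a code vanishes
at all positions after its last descent.

Order the vectors in $\Z^n$, and the monomials in $x_1,\dots,x_n$,
lexicographically starting from the last coordinate. The ring
$H^*(U(n)/T)$ is the quotient of $\Z[x_1,\dots,x_n]$ by the symmetric
polynomials of positive degree. This ideal contains the complete
symmetric polynomials $h_{n-i+1}(x_1,\dots,x_i)$, whose leading
monomials are $x_i^{n-i+1}$. So a monomial whose exponent is not a
code is equal to a combination of smaller monomials. The class
$\sigma_w$ is represented by the Schubert polynomial of $w$, which is
$x^{c(w)}$ plus smaller monomials (see \cite{Macdonald} and
\cite[Chapter 10]{Fulton} for these facts). Consequently
\begin{equation}\label{leading}
N_{uv}^w=
\begin{cases}
0&\text{if } c(w)>c(u)+c(v),\\
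1&\text{if } c(w)=c(u)+c(v).
\end{cases}
\end{equation}

For an admissible permutation $w$ put
\[
\delta(w)=\big(-m(w),\,|D(w)|,\,c(w)\big)\in\Z\times\Z\times\Z^n,
\]
and order these triples lexicographically.

\begin{proposition}\label{degeneration}
Each of the algebras $E(\F)$ and $H^*(X;\F)$ has a homogeneous basis
$\{b_w\}$, indexed by the admissible permutations, with the following
property. The product $b_ub_v$ is a combination of elements $b_w$ with
$\delta(w)\le\delta(u)+\delta(v)$. If an admissible $w$ satisfies
$\delta(w)=\delta(u)+\delta(v)$, then $D(w)$ is the disjoint union of
$D(u)$ and $D(v)$, and $b_w$ occurs with coefficient $\pm1$. This
coefficient is the same in the two algebras.
\end{proposition}
\Proof In $E(\F)$ take $b_w=e_{D(w)}\sigma_w$. If $b_w$ occurs in
$b_ub_v$, then $m(w)=m(u)+m(v)$. Also $|D(w)|\le|D(u)|+|D(v)|$ by
(\ref{descents}), and $c(w)\le c(u)+c(v)$ by (\ref{leading}). This
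gives the inequality. Suppose that $\delta(w)=\delta(u)+\delta(v)$.
Then $N_{uv}^w=1$, so $D(w)\subset D(u)\cup D(v)$. Comparing sizes
shows that the union is disjoint and equal to $D(w)$. The coefficient
of $b_w$ is now $\pm1$ by Lemma \ref{intervals}.

In $H^*(X;\F)$ take homogeneous lifts of these elements for the
filtration of Theorem \ref{products}(2). Their products differ from
those in $E(\F)$ by terms $b_w$ with $m(w)>m(u)+m(v)$, and these have
$\delta(w)<\delta(u)+\delta(v)$. \qed

\medskip

Both algebras are therefore filtered by $\delta$, and they have the
same associated graded algebra $B$. It has a basis $\{[w]\}$ indexed
by the admissible permutations. In it $[u][v]=\pm[w]$ if
$\delta(w)=\delta(u)+\delta(v)$, and $[u][v]=0$ if there is no such
$w$. It is graded by length and by weight, with Hilbert series
$P(q,z)$.

Call a code $g$ a \textsl{letter} if $D(g)$ is a block, and put
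$j(g)=\max D(g)$.

\begin{definition}\label{standard}
A pair of letters $(g,h)$ is \textsl{standard} if the following
conditions hold, where $j=j(g)$:
\begin{enumerate}
\item $\min D(h)>j$, and $D(h)$ is long if $\min D(h)=j+1$;
\item $h_i=0$ for all $i\le j$;
\item $g_j>h_{j+1}$.
\end{enumerate}
A word is standard if all its pairs of consecutive letters are
standard.
\end{definition}

\begin{lemma}\label{words}
The map $(g^1,\dots,g^m)\mapsto c=g^1+\dots+g^m$ is a bijection from
the standard words with $m$ letters to the admissible codes of weight
$m$. Moreover $[g^1]\cdots[g^m]=\pm[c]$ in $B$.
\end{lemma}
\Proof Call a partition of a set into blocks \textsl{normal} if every
short block is at the start of a run. A set has a normal partition
exactly when it is admissible. The partition is then unique, and its
number of blocks is the weight.

Given a standard word, put $j_r=j(g^r)$ and $j_0=0$. By (2) the letter
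$g^r$ is supported on the positions $j_{r-1}<i\le j_r$. These ranges
are disjoint, so $c$ is a code. For $j_{r-1}<i<j_r$ the codes $c$ and
$g^r$ have the same descents. Each $j_r$ is a descent of $c$, by (3)
when $r<m$ and because $g^m_{j_m}>0$ when $r=m$. Hence $D(c)$ is the
disjoint union of the blocks $D(g^r)$, and by (1) this partition is
normal. Thus $c$ is admissible and $\delta(c)=\sum_r\delta(g^r)$. The
same holds for each initial part of the word, which gives the formula
in $B$.

Conversely, let $c$ be admissible. Let $B_1,\dots,B_m$ be the blocks
of the normal partition of $D(c)$ in increasing order, and put
$j_r=\max B_r$. Define $g^r$ to agree with $c$ for $j_{r-1}<i\le j_r$
and to vanish elsewhere. Since $c_{j_r}>c_{j_r+1}\ge 0$, we have
$D(g^r)=B_r$. The word $(g^1,\dots,g^m)$ is standard and has sum $c$.
The two constructions are inverse to each other. \qed

\begin{theorem}\label{Koszul}
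With the grading by weight, the algebras $B$ and $E(\F)$ are Koszul.
In particular $H^*(X;\Q)$ is Koszul.
\end{theorem}
\Proof Choose a total order on the letters in which $g'\prec g$
whenever $j(g')<j(g)$, and whenever $j(g')=j(g)$ and
$\ell(g')>\ell(g)$. We verify the hypotheses of Lemma \ref{PBW}. The
standard words give a basis of $B$ by Lemma \ref{words}.

Let $(g,h)$ be a pair that is not standard, and suppose that
$[g][h]\ne 0$. Then $[g][h]=\pm[c]$, where $c=g+h$ has weight two and
$D(c)$ is the disjoint union of $D(g)$ and $D(h)$. Let $(g',h')$ be
the standard pair with sum $c$. We must show that $g'\prec g$.

Among all blocks occurring in partitions of $D(c)$ into two blocks,
the first block of the normal partition ends earliest. So
$j(g')\le j(g)$, and we are done if the inequality is strict. Suppose
that $j(g')=j(g)=j$. Both $g$ and $g'$ vanish after position $j$, and
$g'_i=g_i+h_i\ge g_i$ for $i\le j$. We cannot have $g'=g$, since then
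$(g,h)=(g',h')$ would be standard. Therefore $\ell(g')>\ell(g)$, and
again $g'\prec g$. This proves that $B$ is Koszul.

Now grade the bar complex of $E(\F)$, in each fixed weight, by the sum
of the values of $\delta$. Its leading part is the bar complex of $B$.
By Lemma \ref{filtered} the group $\Tor_r^{E(\F)}(\F,\F)$ vanishes
outside weight $r$, so $E(\F)$ is Koszul. The last assertion follows
from Theorem \ref{products}(3). \qed

\section{Loop space homology}\label{section loops}

The complement of $X$ in the space of Hermitian matrices is a closed
semialgebraic set of codimension $k^2-1$. Hence $X$ is
$(k^2-3)$--connected. In particular $X$ and $\Omega X$ are simply
connected, and their homology is finitely generated in each degree.
Also $X$ contains no scalar matrix, and it is invariant under adding
scalars and under positive dilations. So it has the homotopy type of
an open subset of $\Sp^{n^2-2}$, and
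\begin{equation}\label{dimension}
H_i(X)=0\quad\text{for } i>n^2-2.
\end{equation}
Define integers $\beta_i$ by
$\sum_i\beta_it^i=1/P(t^2,-t^{k-3})$.

\begin{lemma}\label{upper bound}
For every field $\F$ we have $\dim H_i(\Omega X;\F)\le\beta_i$. If
equality holds for all $i$, then the algebra $H_*(\Omega X;\F)$ is
generated in degrees at most $n^2-3$.
\end{lemma}
\Proof Let $(T(V),d)$ be the free model for the chains on $\Omega X$
recalled in the Appendix. Let $\{\xi_w\}_{w\ne1}$ be the basis of $V$
dual to the basis of Proposition \ref{degeneration}. To a monomial
$\xi_{w_1}\cdots\xi_{w_r}$ of degree $i$ assign the pair
\[
\big(i+r,\ \delta(w_1)+\dots+\delta(w_r)\big),
\]
and order the pairs lexicographically. This is a grading of the
algebra $T(V)$. The cubic and higher parts of $d$ increase the first
entry. The quadratic part is dual to the cup product. It preserves the
first entry, and by Proposition \ref{degeneration} it does not
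decrease the second. The part $d_0$ of $d$ that preserves the pair is
dual to the product of $B$. Hence $H(T(V),d_0)=\Ext_B(\F,\F)$.

By Theorem \ref{Koszul} the group $\Ext^r_B(\F,\F)$ is concentrated in
weight $r$. A class of weight $r$ and length $\ell$ in it has degree
$2\ell+(k-2)r-r=2\ell+(k-3)r$ in $T(V)$. Formula (\ref{duality}) now
shows that $H_i(T(V),d_0)$ has dimension $\beta_i$, and Lemma
\ref{filtered} gives the inequality.

In the case of equality the same lemma gives an isomorphism of
algebras $\gr H_*(\Omega X;\F)\cong\Ext_B(\F,\F)$. The right hand side
is generated by $\Ext^1_B(\F,\F)\subset V$, which lies in degrees at
most $n^2-3$ by (\ref{dimension}). The filtration is finite in each
degree, so lifts of these classes generate $H_*(\Omega X;\F)$. \qed

\begin{lemma}\label{real}
For all $i$ we have $\dim H_i(\Omega X;\R)=\beta_i$.
\end{lemma}
\Proof The real cohomology of $\Omega X$ is the cohomology of the bar
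construction on the algebra $M$ of Proposition \ref{model}. The
increasing filtration by the number $r$ of tensor factors gives a
convergent spectral sequence
\[
\Tor_r^{E(\R)}(\R,\R)\Longrightarrow H^*(\Omega X;\R).
\]
The differential of $M$ preserves the second degree $2\ell$, and so do
all the differentials of the spectral sequence. They also decrease $r$
and increase the total degree by one.

By Theorem \ref{Koszul} a class in $\Tor_r$ has weight $r$, so its
total degree is $2\ell+(k-3)r$. Since $k\ge 3$, this number cannot
increase when $\ell$ is fixed and $r$ decreases. All the differentials
are therefore zero, and the lemma follows from (\ref{duality}). \qed

\medskip\noindent{\bf Proof of Theorem \ref{homology intro}: }
The assertions about $X$ are contained in Corollary
\ref{homology of X} and Theorem \ref{Koszul}. For every prime $p$ the
two lemmas give
\[
\dim H_i(\Omega X;\F_p)\le\beta_i
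=\operatorname{rank}H_i(\Omega X;\Z).
\]
By the universal coefficient theorem equality holds, and
$H_*(\Omega X;\Z)$ has no $p$--torsion.

Let $i>n^2-3$ and consider the quotient of $H_i(\Omega X;\Z)$ by the
products of classes of lower degree. It is finitely generated, and by
Lemma \ref{upper bound} its reduction modulo every prime is zero.
Hence it is zero. \qed

\section{Applications}\label{section applications}

\subsection{Homotopy groups}

We now prove Theorem \ref{homotopy intro}. Decomposing a loop space by
means of an ordered basis of spherical classes is a classical method;
compare \cite{CMN} and \cite{Anick}.

\medskip\noindent{\bf Proof of Theorem \ref{homotopy intro}: }
By the Milnor--Moore theorem \cite{MM}, the Hurewicz map identifies
$H_*(\Omega X;\Q)$ with the enveloping algebra of the graded Lie
algebra $\pi_*(\Omega X)\otimes\Q$. The formula for the $r_i$ follows
from the Poincar\'e--Birkhoff--Witt theorem and Theorem
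\ref{homology intro}.

Let $H=H_*(\Omega X;R)$, and let $L\subset H$ be the image of
$\pi_*(\Omega X)\otimes R$. Since $H$ is torsion--free, $L_i$ is a
free $R$--module of rank $r_i$. Choose a homogeneous basis of $L$,
ordered compatibly with degrees, whose elements are represented by
maps $\Sp^i\to\Omega X$. An \textsl{ordered monomial} is a product of
basis elements in non--decreasing order in which no element of odd
degree is repeated. The ordered monomials are linearly independent,
because they are so over $\Q$. The module $L$ is closed under graded
commutators, which are realized by Samelson products, and
$x^2=\frac12[x,x]$ when $x$ has odd degree. So the ordered monomials
form a basis of the subalgebra $H'\subset H$ generated by $L$.

For even $i$ extend each chosen map to a loop map
$\Omega\Sp^{i+1}\to\Omega X$. Multiplying all the maps in order, using
Moore loops, we get a map $\Phi:\Pi\to\Omega X$ from the weak product
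in the statement. On $R$--homology $\Phi$ is injective with image
$H'$. Both spaces are simply connected, so by Serre's form of the
Whitehead theorem \cite{Serre} it remains to prove that $H'=H$.

\medskip

By Theorem \ref{homology intro} it suffices to show that $H'_d=H_d$
for $d\le n^2-3$. We use induction on $d$, the case $d<k^2-3$ being
trivial. Regard $\Phi$ as an inclusion. The inductive hypothesis gives
$H_i(\Omega X,\Pi;R)=0$ for $i<d$. By the relative Hurewicz theorem
\[
\pi_d(\Omega X,\Pi)\otimes R\cong H_d(\Omega X,\Pi;R)=H_d/H'_d.
\]

Each factor of $\Pi$ is an odd sphere or the loop space of an odd
sphere, and its lowest homotopy group lies in a degree $i\ge k^2-3$.
Its homotopy groups above degree $i$ are finite, and they have no
$p$--torsion below degree $i+2p-3$ \cite{Serre}. If $p$ is not a unit
in $R$, then $2p>n^2-k^2+2$, and so
\[
d-1\le n^2-4<(k^2-3)+2p-3.
\]
Therefore $\pi_{d-1}(\Pi)\otimes R$ is free on the bottom spheres of
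the factors with $i=d-1$. These map to the chosen basis of $L_{d-1}$,
so the homomorphism
$\pi_{d-1}(\Pi)\otimes R\to\pi_{d-1}(\Omega X)\otimes R$ is injective.
By the exact sequence of the pair, $\pi_d(\Omega X)\otimes R$ maps
onto $H_d/H'_d$. But its image in $H_d$ is $L_d\subset H'_d$. We
conclude that $H'_d=H_d$. \qed

\medskip

Explicitly, for all $j\ge 1$ the theorem gives
\[
\pi_{j+1}(X)\otimes R\cong
\Big(\bigoplus_{i\text{ odd}}\pi_j(\Sp^i)^{r_i}\oplus
\bigoplus_{i\text{ even}}\pi_{j+1}(\Sp^{i+1})^{r_i}\Big)\otimes R.
\]
If we write $-\log P(t^2,-(-t)^{k-3})=\sum_{d\ge1}s_dt^d/d$, then
M\"obius inversion yields
\[
r_i=\frac{(-1)^i}{i}\sum_{d|i}\mu(i/d)\,s_d.
\]

\subsection{Growth}\mbox{}

\medskip\noindent{\bf Proof of Corollary \ref{growth intro}: }
Let $J=\{a,\dots,a+k-2\}$. The code with entries $k-1,\dots,2,1$ on
$J$ and zero elsewhere has descent set $J$. As $n>k$, either $a>1$ or
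$a+k\le n$. We obtain a second code with descent set $J$ by setting
$c_{a-1}=1$ in the first case and $c_a=k$ in the second.

The unit and the elements $[c]$ with $D(c)=J$ span a subalgebra
$B'\subset B$ in which all products of elements of positive degree
vanish. The remaining basis elements span an ideal, so $B'$ is a
retract of $B$. Hence $\Ext_B(\Q,\Q)$ contains $\Ext_{B'}(\Q,\Q)$,
which is a tensor algebra on at least two generators. The sums
$\beta_0+\dots+\beta_i$ thus grow exponentially with $i$. If only
finitely many $r_i$ were non--zero, these sums would grow at most
polynomially. \qed

\subsection{Matrices with no $k$--fold eigenvalue}\mbox{}

\medskip\noindent{\bf Proof of Corollary \ref{series intro}: }
For $r\ge 1$ put $\omega_r=z^m$ if $r=mk$ or $r=mk+1$, and put
$\omega_r=0$ otherwise. Cut a permutation $w$ into its maximal
decreasing segments. A segment with $r$ entries has $r-1$ descents, so
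the contribution of $w$ to $P_n$ is $q^{\ell(w)}$ times the product of
the $\omega_r$ over its segments. We have
$1+\sum_r\omega_ru^r=(1+u)/(1-zu^k)$. Define $\gamma_j$ by
\[
1-\sum_{j\ge1}\gamma_ju^j=\frac{1-zu^k}{1+u}.
\]
Then $\omega_r=\sum\gamma_{j_1}\cdots\gamma_{j_s}$, summed over the
compositions of $r$.

Given a composition $(j_1,\dots,j_s)$ of $n$, the sum of $q^{\ell(w)}$
over the permutations that decrease on each of the corresponding
segments is $[n]!\prod_iq^{j_i(j_i-1)/2}/[j_i]!$. It follows that
\[
P_n\,\frac{u^n}{[n]!}=\sum_{j_1+\dots+j_s=n}\
\prod_{i=1}^s\gamma_{j_i}\epsilon_{j_i}.
\]
The sum over $n$ is $(1-\sum_j\gamma_j\epsilon_j)^{-1}$, which is the
stated series. \qed

\begin{example}
Let $X$ be the space of $4\times4$ Hermitian matrices with no triple
eigenvalue. The admissible sets are $\emptyset$, $\{1,2\}$, $\{2,3\}$
and $\{1,2,3\}$, and
\[
P(q,z)=1+(2q^3+2q^4+2q^5+q^6)z.
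\]
The homotopy groups of even degree are finite, as is always the case
for odd $k$. The groups $\pi_7,\pi_9,\pi_{11},\pi_{13},\pi_{15}$ and
$\pi_{17}$ have ranks $2,2,2,2,4$ and $5$. The decomposition of
Theorem \ref{homotopy intro} holds over $\Z[1/6]$.
\end{example}

\begin{example}
For $k=3$ the first admissible sets of weight two occur at $n=6$. They
are $\{1,2,4,5\}$ and $\{1,2,3,4,5\}$. Here $H^7(X;\Q)$ has dimension
four, and $H^{14}(X;\Q)$ is spanned by the class of the permutation
$321654$. By Theorem \ref{Koszul} this class is decomposable, so $X$
is not rationally a wedge of spheres.
\end{example}

\subsection{A single degeneracy}

Suppose that $b=a+k-1$, which is the case considered in
\cite{Multifold}. The only non--empty admissible set is
$J=\{a,\dots,b-1\}$, so
\[
\sum_i\operatorname{rank}H_i(\Omega X;\Z)\,t^i=
\Big(1-\sum_{D(w)=J}t^{2\ell(w)+k-3}\Big)^{-1}.
\]
Thus every homotopy group of $X$ has the same rank as the
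corresponding group of the wedge
$\bigvee_{D(w)=J}\Sp^{2\ell(w)+k-2}$. The sphere of lowest dimension
is $\Sp^{k^2-2}$, and it occurs once.

\section{Appendix}

Here we state the algebraic facts used above. All complexes and
algebras are over a field $\F$.

\begin{lemma}\label{filtered}
Let $(C,d)$ be a complex that is finite dimensional in each degree and
has a second grading by a totally ordered abelian group. Suppose that
$d$ never decreases the second grading, or that it never increases it.
Let $d_0$ be the part of $d$ that preserves it. Then
$\dim H_i(C,d)\le\dim H_i(C,d_0)$. Suppose also that $C$ is a
differential algebra, that the second grading is multiplicative, and
that equality holds for all $i$. Then $\gr H(C,d)\cong H(C,d_0)$ as
algebras.
\end{lemma}
\Proof The second grading defines a filtration preserved by $d$, and
\[
\im d_0\subset\gr(\im d)\subset\gr(\ker d)\subset\ker d_0.
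\]
The quotient of the two middle terms is $\gr H(C,d)$. This gives the
inequality, and in the case of equality the two outer inclusions are
equalities. \qed

\medskip

Let $A=\bigoplus_{m\ge0}A_m$ be a finite dimensional algebra graded by
weight, with $A_0=\F$. It is \textsl{Koszul} if $\Tor_r^A(\F,\F)$ is
concentrated in weight $r$ for all $r$. In that case $\Ext_A(\F,\F)$
is generated as an algebra by $\Ext_A^1(\F,\F)$; see
\cite[Chapter 2]{PP}. Suppose that $A$ has a further grading, recorded
by $q$, and that its Hilbert series is $A(q,z)$. The Euler
characteristic of the bar complex then gives
\begin{equation}\label{duality}
\sum_{r,\ell}\dim\Tor_r^A(\F,\F)_{\ell}\;q^{\ell}z^r=\frac1{A(q,-z)},
\end{equation}
and the same formula holds for $\Ext$. We use Priddy's criterion in
the following form.

\begin{lemma}\label{PBW}
Suppose that $A_1$ has a totally ordered basis and that certain pairs
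of basis elements are called standard. Assume that the products of
words all of whose consecutive pairs are standard form a basis of $A$.
Assume also that for every other pair $(g,h)$ either $gh=0$, or
$gh=\pm g'h'$ with $(g',h')$ standard and $g'\prec g$. Then $A$ is
Koszul.
\end{lemma}
\Proof Let $A'$ be the quadratic algebra defined by the listed
relations. Applying a relation to a word gives zero or, up to sign, a
lexicographically smaller word of the same length. So the standard
words span $A'$, and the natural map $A'\to A$ is an isomorphism. The
standard words are then a Poincar\'e--Birkhoff--Witt basis. A
quadratic algebra with such a basis is Koszul by \cite{Priddy}; see
also \cite[Chapter 4]{PP}. \qed

\medskip

Finally let $X$ be a simply connected manifold with the homotopy type
of a finite complex. We use two standard models for its loop space.

\begin{enumerate}
\item The Pontryagin algebra $H_*(\Omega X;\F)$ is the homology of a
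tensor algebra $(T(V),d)$ with $V_i=\tilde H_{i+1}(X;\F)$. The
differential has no linear part, and its quadratic part is dual to the
cup product, with the signs of the cobar construction. This is the
minimal form of the models of Adams and Hilton \cite{Adams, AH}; see
also \cite{Kadeishvili}.
\item If an augmented differential algebra $M$ is connected to $\A(X)$
by augmented quasi--isomorphisms, then the bar construction on $M$ has
cohomology $H^*(\Omega X;\R)$. This is the Eilenberg--Moore theorem
\cite{EM} in its de Rham form \cite{Chen}.
\end{enumerate}

\end{document}
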